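# Limits of Substitution in the Multinomial Probit Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The multinomial probit model has one covariance parameter for each pair of alternatives, and it is commonly said to represent any substitution pattern. We settle whether this is true. With at most three alternatives, the model can match any positive market shares and any symmetric positive substitution rates. With four or more, it misses an open set of patterns at every share vector. A pattern is attainable exactly when a concave program has a nonsingular solution. For $J$ alternatives with comparable shares and rates, the attainable patterns have metric entropy of order $J$ up to logarithmic factors, although there are $J(J-1)/2$ covariance parameters. Consequently, for large $J$, a pattern drawn uniformly from a cube is attainable with probability at most $J^{-J^2/21}$. We also find the exact ceiling on diversion to the outside good in a symmetric market.

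**Keywords:** Discrete choice; flexible functional form; diversion ratio; log-concavity; metric entropy

## 1 Introduction

In industrial organization and transportation research, many policy conclusions depend on where demand goes when one alternative becomes more expensive. The logit model distributes the lost demand in proportion to market shares. The multinomial probit model removes this restriction by allowing correlated normal errors (Hausman and Wise, 1978; Daganzo, 1979). It is often treated as the unrestricted benchmark, and Train (2009, Section 5.4) describes it as able to represent any substitution pattern.

The standard formalization of such a claim is flexibility in the sense of Diewert (1974). A demand system is flexible if it can match, at a given point, all demands and first derivatives that the theory permits. Flexibility and approximation theorems are available for several extensions of logit (McFadden and Train, 2000; Fosgerau, McFadden and Bierlaire, 2013; Davis and Schiraldi, 2014). For probit, the claim is supported by a parameter count: there are $J(J-1)/2$ cross-price derivatives and exactly as many variances of utility differences. We know of no earlier proof or disproof.

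Existing theory for probit mainly concerns identification. Mean utilities can be recovered from shares when the error distribution is known (Hotz and Miller, 1993; Berry, 1994). Recovering the covariance is more delicate (Bunch, 1991; Keane, 1992), but it is possible from rankings of triples (Cherapanamjeri et al., 2025). Closest to our analysis mathematically, *Synthetic Geometry of Measure-Valued Maps* (arXiv:2612.50625, Remark 4.6) shows that a Gaussian maximal correlation with prescribed masses is concave in a Gram matrix. Section 2.4 explains what we take from these results.

We answer the flexibility question at two levels. For exact fit, we characterize the attainable patterns and show that probit is flexible if and only if $J\le3$. For approximate fit, we show that the parameter count is misleading. When shares and rates are comparable across alternatives, the shares and rates of an unrestricted probit are close to those of a random-coefficient logit with polylogarithmically many normal coefficients. Almost all patterns in this range therefore cannot even be approximated.

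Section 2 defines the problem and treats exact fit, and Section 3 treats approximation. Section 4 derives a sharp bound on diversion ratios. Section 5 discusses limitations. All proofs are in the Supplementary Material.

## 2 Framework

### 2.1 Shares and substitution rates

A consumer chooses the alternative $I\in\{1,\dots,J\}$ that maximizes
$$U_i=v_i+\varepsilon_i,\qquad \varepsilon\sim N(0,\Sigma).$$
Utility is measured in money, so a price increase lowers $v_i$ one for one and the scale of $\Sigma$ is a free parameter. Only differences matter. We therefore take $v$ in $\mathcal E=\{x\in\mathbb R^J:\sum_ix_i=0\}$ and $\Sigma$ in
$$\mathcal C=\{\Sigma\succeq0:\Sigma\mathbf 1=0\}.$$
A *probit model* is a pair $(v,\Sigma)$ with $\Sigma$ in $\mathcal C^\circ$, the set of matrices in $\mathcal C$ that have rank $J-1$. We call such matrices nonsingular.

Let $a_{ij}=e_i-e_j$ and $d_{ij}^2=a_{ij}^\top\Sigma a_{ij}$. The numbers $d_{ij}^2$, $i<j$, are linear coordinates for $\Sigma$. The surplus, shares and substitution rates are
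$$W(v,\Sigma)=E\max_iU_i,\qquad s_i=\frac{\partial W}{\partial v_i},\qquad \lambda_{ij}=-\frac{\partial s_i}{\partial v_j}\quad(i\ne j).$$
The rates are symmetric and positive. They determine the own-price derivatives through
$$\nabla_v^2W=\sum_{i<j}\lambda_{ij}a_{ij}a_{ij}^\top. \tag{1}$$

A *target* is a pair $(s,\lambda)$ with $s_i>0$, $\sum_is_i=1$ and $\lambda_{ij}=\lambda_{ji}>0$. It is *attainable* if some probit model generates it. The probit model is *flexible* if every target is attainable. This is the appropriate benchmark, because random utility maximization imposes no further restriction.

**Proposition 1.** *Every target is generated by an additive random utility model whose error differences have a smooth positive density.*

### 2.2 Identifiability

Fix a target $(s,\lambda)$. For $\Sigma\in\mathcal C$, define
$$\Psi(\Sigma)=\min_{v\in\mathcal E}\{W(v,\Sigma)-s^\top v\},\qquad
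L(\Sigma)=\Psi(\Sigma)-\frac12\sum_{i<j}\lambda_{ij}d_{ij}^2 .$$
The minimization in $\Psi$ is the usual inversion of shares. Maximizing $L$ inverts the substitution rates.

**Theorem 1 (Characterization).** *The function $L$ is continuous and concave on $\mathcal C$, and its Hessian is negative definite on $\mathcal C^\circ$. The target is attainable if and only if $L$ has a maximizer in $\mathcal C^\circ$. In that case the maximizer is unique, and exactly one probit model generates the target.*

Thus shares and substitution rates at a single point identify the whole model. The parameter count is also locally correct, in the sense that the attainable targets form an open set. What it overlooks is the constraint $\Sigma\succeq0$, which can bind.

### 2.3 When is the model flexible?

**Theorem 2 (Flexibility).**

*(i) If $J\le3$, every target is attainable.*

*(ii) If $J\ge4$, then for every share vector $s$ there is $\eta>0$ such that no target with*
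$$1\le\lambda_{1j}\le2\quad(j\ge2),\qquad \lambda_{jl}\le\eta\quad(2\le j<l)$$
*is attainable.*

The targets in (ii) describe products that compete with a common default but hardly with one another. They contain an open set, so allowing limits of probit models does not restore flexibility. The obstruction is geometric. In the limit $\eta\to0$, each product would be chosen on a half-space of the underlying normal vector, and three half-spaces cannot be disjoint.

### 2.4 Relation to existing results

Table 1 compares our conclusions with earlier results on flexibility.

**Table 1.** Flexibility of discrete choice models.

| Work | Model | Conclusion |
|---|---|---|
| McFadden and Train (2000) | Mixed logit with unrestricted mixing law | Approximates random utility models |
| Fosgerau et al. (2013) | Cross-nested logit | Approximates additive random utility models |
| Davis and Schiraldi (2014) | Flexible coefficient logit | Flexible in Diewert's sense |
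| This paper | Probit with unrestricted covariance | Flexible if and only if $J\le3$ |

The concavity of $\Psi$ is not new. Remark 4.6 of arXiv:2612.50625 proves concavity of $\Psi^2$, with its equality cases, and attributes the use of Gram concavity for spherical clusters to Wang and to Xu. Theorem 1 is essentially a translation of that fact to discrete choice. We give a short direct proof, which also shows that the Hessian is nondegenerate.

The contributions of this paper are Theorems 2–5. The proof of Theorem 3 uses the softmax interpolation of Chatterjee (2005) and Chernozhukov, Chetverikov and Kato (2015), together with the embedding of Johnson and Lindenstrauss (1984). The additional ingredient is a Lipschitz bound on the entire array of substitution rates that needs no lower bound on the eigenvalues of $\Sigma$.

## 3 Approximation with many alternatives

### 3.1 Effective dimension

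Theorem 2 uses targets with very small rates. We now show that probit also fails on targets whose rates are all comparable. Fix a constant $K\ge2$.

**Assumption 1 (Balance).** *For all $i\ne j$, $K^{-1}\le Js_i\le K$ and $K^{-1}\le J^2\lambda_{ij}\le K$.*

The assumption is stated in terms of observable quantities only. The factor $J^2$ is a choice of monetary unit, since replacing $(v,\Sigma)$ by $(cv,c^2\Sigma)$ preserves the shares and divides the rates by $c$. In this unit, the norm $\|\lambda\|_1=\sum_{i<j}|\lambda_{ij}|$ is of order one.

Let $\mathcal P_J$ be the set of arrays $\lambda$ generated by probit models that satisfy Assumption 1. Let $\mathcal N(\delta)$ be the least number of $\|\cdot\|_1$-balls of radius $\delta$ needed to cover $\mathcal P_J$.

**Theorem 3 (Effective dimension).** *There are constants $C$ and $J_0$, depending only on $K$, such that the following hold for $J\ge J_0$ and $0<\delta\le1/2$.*

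*(i) For every probit model satisfying Assumption 1, there is a random-coefficient logit model*
$$U_i'=v_i+x_i^\top\beta+\eta\xi_i,\qquad \beta\sim N(0,I_m),\qquad m\le C\delta^{-8}(\log J)^{57},$$
*with independent standard Gumbel errors $\xi_i$, whose shares and rates satisfy $\|s'-s\|_1+\|\lambda'-\lambda\|_1\le\delta$.*

*(ii) $\log\mathcal N(\delta)\le CJ\delta^{-9}(\log J)^{58}$.*

*(iii) If $J$ is even and $\delta\le1/12$, then $\log\mathcal N(\delta)\ge J/C$.*

At fixed accuracy, the entropy is therefore linear in $J$ up to logarithmic factors. By Proposition 1, the corresponding entropy for general additive random utility models is of order $J^2$ when $\delta$ is a small constant.

### 3.2 Typical targets

Let $\lambda^*$ be a random array in which the variables $J^2\lambda^*_{ij}$, $i<j$, are independent and uniform on $[1,2]$.

**Theorem 4 (Typical targets).** *For all sufficiently large $J$,*
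$$P(\lambda^*\in\mathcal P_J)\le J^{-J^2/21}.$$
*Moreover, as $J\to\infty$,*
$$\inf_{\lambda\in\mathcal P_J}\|\lambda-\lambda^*\|_1\to\frac18\quad\text{in probability}.$$
*The same limit is achieved by the probit model with independent identically distributed errors, equal shares and $J^2\lambda_{ij}=3/2$.*

The first statement covers every probit model with equal shares, because a model that generates $\lambda^*$ automatically has balanced rates. The second says that, among balanced models, freeing the whole covariance matrix removes a vanishing fraction of the fitting error.

## 4 Extension to diversion ratios

The diversion ratio from $i$ to $j$ is $\lambda_{ij}/\sum_{l\ne i}\lambda_{il}$. It measures how much of the demand lost by $i$ goes to $j$ (Conlon and Mortimer, 2021). In a symmetric market, the restriction that probit places on it can be computed exactly.

Suppose there are $n=J-1\ge3$ products and an outside good with share $s_0\in(0,1)$. Call a target *symmetric* if it is invariant under permutations of the products. Up to the monetary unit, a symmetric target is determined by $s_0$ and the diversion ratio $r\in(0,1)$ from a product to the outside good.

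For independent standard normal variables $Z_1,\dots,Z_n$, let
$$M_n=\sqrt{\frac n{n-1}}\,\max_i(Z_i-\bar Z).$$
Let $f_n$ be the density of $M_n$, and define $t$ by $P(M_n\le t)=s_0$.

**Theorem 5 (Ceiling on diversion).** *A symmetric target is attainable if and only if*
$$r<r_n^*=\frac{nf_n(t)}{f_n(t)+(n-1)E\{M_n1(M_n>t)\}}.$$
*For fixed $s_0$,*
$$\lim_{n\to\infty}r_n^*=\frac{s_0\log(1/s_0)}{1-s_0}.$$

No symmetry is imposed on the probit model itself. For example, suppose that there are many symmetric products and the outside share is 10%. Logit predicts an outside diversion of about 10%, and no covariance matrix can raise it above about 26%.

## 5 Discussion

We have shown that the multinomial probit model is flexible only for two or three alternatives, and that its effective dimension grows almost linearly on balanced targets. Failure to match estimated substitution rates can therefore persist even when the covariance is unrestricted. The concave program in Theorem 1 distinguishes this case from a failure of numerical search.

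Our results have three limitations. First, the exponents in Theorem 3 are not optimized, and Theorems 3 and 4 give no useful numerical bound at realistic values of $J$. Theorems 1, 2 and the formula in Theorem 5 hold at every stated size. Second, the approximation results compare only balanced models. Third, we assume a common price coefficient. A random price coefficient leaves the additive model and is not covered.

## Supplementary Material

### A. Preliminaries and proof of Proposition 1

Let $\Sigma\in\mathcal C^\circ$ and let $Q$ be its Moore–Penrose inverse. Put $f(x)=c\exp(-x^\top Qx/2)$, with $c$ chosen so that the restriction of $f$ to $\{x_i=0\}$ is the density of $(\varepsilon_l-\varepsilon_i)_{l\ne i}$. The constant does not depend on $i$, because the changes of coordinates involved are unimodular.

For a set $A$ of alternatives, let
$$O_A=\{u\in\mathbb R^J:\ u_i=0\text{ for }i\in A,\ \ u_l\le0\text{ for }l\notin A\},$$
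with Lebesgue measure in the free coordinates. Then
$$s_i=\int_{O_{\{i\}}}f(u-v)\,du,\qquad \lambda_{ij}=\int_{O_{\{i,j\}}}f(u-v)\,du.$$
Define $\tau_{ijl}$ as the same integral over $O_{\{i,j,l\}}$. It is symmetric in its indices, and $\partial\lambda_{ij}/\partial v_l=-\tau_{ijl}$ for $l\notin\{i,j\}$.

By Prékopa (1973), $s_i$ is log-concave in $v$. Writing $\varphi_d$ for the $N(0,d^2)$ density, we also have
$$\lambda_{ij}=\varphi_{d_{ij}}(v_j-v_i)\,P(U_l\le U_i\text{ for all }l\mid U_i=U_j). \tag{S1}$$
The function $W$ is smooth, and it satisfies the heat equation
$$D_\Sigma W[H]=\tfrac12\operatorname{tr}(H\nabla_v^2W). \tag{S2}$$

Write $\varepsilon_i=z_i^\top g$, where $g$ is standard normal in $\mathbb R^{J-1}$ and $\sum_iz_i=0$. Then $d_{ij}=|z_i-z_j|$. Alternative $i$ is chosen on a convex polyhedron $C_i$, whose common facet with $C_j$ has Gaussian area $\lambda_{ij}d_{ij}$. The divergence theorem gives
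$$E\{g1(g\in C_i)\}=\sum_{j\ne i}\lambda_{ij}(z_i-z_j),\qquad\text{hence}\qquad \sum_{i<j}\lambda_{ij}d_{ij}^2=E\varepsilon_I. \tag{S3}$$

**Lemma 1.** *The Hessian of $\log\lambda_{ij}$ in $v$ is negative definite on $\mathcal E$.*

*Proof.* Fix a nonzero $h\in\mathcal E$. The second derivative in direction $h$ is $\operatorname{Var}(T)-h^\top Qh$, where $T=h^\top Qu$ and $u$ has density proportional to $f(u-v)$ on $O_{\{i,j\}}$.

Without the inequality constraints, $u$ is Gaussian on $\{u_i=u_j=0\}$ and $T$ has variance $\sigma^2\le h^\top Qh$. If $\sigma=0$, we are done. Otherwise write the unconstrained vector as $u=u_0+bT$, with $u_0$ independent of $T$ and $b\ne0$.

The constraints multiply the density of $T$ by $q(t)=P(u_0+bt\in O_{\{i,j\}})$. This function is log-concave and bounded. It tends to zero at one end of the line, because some $b_l\ne0$.

The increasing map from the unconstrained to the constrained law of $T$ is 1-Lipschitz (Caffarelli, 2000). Hence $\operatorname{Var}(T)\le\sigma^2$, with equality only if the map is a translation. Equality would make $\log q$ affine on $\mathbb R$, which the preceding properties exclude. ∎

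*Proof of Proposition 1.* Take $v=0$. Shares and rates are integrals of the error density on $\mathcal E$ over choice regions and their common boundaries, so they are linear in that density.

Start with a Gaussian density multiplied by a weight so small that all its shares and rates lie below the target. For each pair $i<j$, add a smooth nonnegative function supported where $i$ and $j$ are the two best alternatives. Choose it to supply the missing part of $\lambda_{ij}$. It contributes to no other rate, and its mass can be made arbitrarily small by concentrating it near $u_i=u_j$.

All shares are then still below the target. Supply the remainder of each share by a smooth function supported in the interior of the corresponding choice region. ∎

### B. Proof of Theorem 1

Jensen's inequality gives
$$W(v,\Sigma)-s^\top v\ \ge\ \Big(\min_is_i\Big)\Big(\max_iv_i-\min_iv_i\Big). \tag{S4}$$
The minimum defining $\Psi$ is therefore attained, and $0\le\Psi(\Sigma)\le(\operatorname{tr}\Sigma)^{1/2}$. Coupling the errors as $\Sigma^{1/2}Z$ shows that $W$ is continuous in $\Sigma$ uniformly in $v$. Hence $\Psi$ is continuous on $\mathcal C$.

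For $\Sigma\in\mathcal C^\circ$, equation (1) shows that the minimizer $v(\Sigma)$ is unique and smooth. It is the only $v$ that generates the shares $s$. By (S2) and the envelope theorem,
$$\frac{\partial\Psi}{\partial d_{ij}^2}=\frac12\lambda_{ij}\{v(\Sigma),\Sigma\}. \tag{S5}$$

Fix $\Sigma\in\mathcal C^\circ$ and $v=v(\Sigma)$. In the following calculation, $\lambda_{ij}$ denotes the rate at this model. Put
$$\gamma_{ij}=\nabla_v\log\lambda_{ij},\qquad A_{ij}(y)=-y^\top(\nabla_v^2\log\lambda_{ij})y.$$
For symmetric $H$ with $H\mathbf 1=0$ and $u\in\mathcal E$, let $F(H,u)$ be the second derivative of $t\mapsto W(v+tu,\Sigma+tH)$ at zero. By (S2), with subscripts on $W$ denoting derivatives in $v$,
$$F(H,u)=\sum_{a,b}W_{ab}u_au_b+\sum_{a,b,c}W_{abc}u_aH_{cb}+\frac14\sum_{a,b,c,d}W_{abcd}H_{ca}H_{db}.$$

The derivative tensors are symmetric. We may therefore replace $H$ on the right by $M=H+B$, where $B$ is any antisymmetric matrix with $B\mathbf 1=0$. Substituting (1) for $W_{ab}$ and completing the square gives
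$$F(H,u)=\sum_{i<j}\lambda_{ij}\left\{\Big(u^\top a_{ij}+\tfrac12\gamma_{ij}^\top Ma_{ij}\Big)^2-\tfrac14A_{ij}(Ma_{ij})\right\}. \tag{S6}$$

Consider the linear system
$$u^\top a_{ij}+\tfrac12\gamma_{ij}^\top(H+B)a_{ij}=0\qquad(i<j)$$
in the unknowns $(u,B)$. It has $J(J-1)/2$ equations and the same number of unknowns.

Suppose $(u,B)$ solves the system for $H=0$. Then (S6) reads
$$u^\top(\nabla_v^2W)u=-\frac14\sum_{i<j}\lambda_{ij}A_{ij}(Ba_{ij}).$$
By (1) and Lemma 1, $u=0$ and $B=0$. The system is therefore solvable for every $H$.

If $H\ne0$, then $H+B\ne0$, and (S6) gives $F(H,u)<0$ at the solution. Now
$$\Psi(\Sigma+tH)\le W(v+tu,\Sigma+tH)-s^\top(v+tu),$$
with equality at $t=0$. Thus $D^2\Psi[H,H]\le F(H,u)<0$. Concavity extends to $\mathcal C$ by continuity.

By (S5), the models that generate the target correspond exactly to the critical points of $L$ in $\mathcal C^\circ$. These are its maximizers in $\mathcal C^\circ$. A second maximizer would make $L$ constant on a segment starting in $\mathcal C^\circ$, contradicting the negative definite Hessian.

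The same nondegeneracy shows that $(v,\Sigma)\mapsto(s,\lambda)$ is a local diffeomorphism, so its image is open. ∎

### C. Proof of Theorem 2

**Lemma 2.** *Suppose the weights $\lambda_{ij}$ in $L$ are nonnegative and their positive entries form a connected graph. Then $L$ attains its maximum on $\mathcal C$, and every maximizer has $d_{ij}>0$ for all $i\ne j$.*

*Proof.* Connectedness gives $L(\Sigma)\le(\operatorname{tr}\Sigma)^{1/2}-c\operatorname{tr}\Sigma$ for some $c>0$. This proves existence.

By Kantorovich duality, $\Psi(\Sigma)$ is the maximum of $E\varepsilon_{I}$ over all couplings of $\varepsilon$ with an index $I$ of law $s$ (see Galichon and Salanié, 2022). Suppose $d_{12}=0$, and take an optimal coupling. Add $hZ$ to $\varepsilon_1$, where $Z$ is an independent standard normal variable.

On $\{I\in\{1,2\}\}$, reassign $I$ to 1 if $Z>z_0$ and to 2 otherwise, where $P(Z>z_0)=s_1/(s_1+s_2)$. The law of $I$ is unchanged, while $E\varepsilon_I$ increases by $h(s_1+s_2)\varphi_1(z_0)$. Centering the new error vector does not affect this expectation. The linear term in $L$ changes by $O(h^2)$, so $\Sigma$ is not a maximizer. ∎

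We also use the following observation. Suppose $\Sigma_k\in\mathcal C^\circ$ converges to a matrix $\Sigma$ with all $d_{ij}>0$. By (S4), the vectors $v(\Sigma_k)$ are bounded. Every limit point $v$ generates the shares $s$ under $\Sigma$, because ties have probability zero.

*Proof of (i).* For $J=2$, Lemma 2 and Theorem 1 suffice. Let $J=3$, and suppose that a maximizer $\Sigma$ is singular. By Lemma 2, after relabeling, $\varepsilon_i=z_iZ$ with $z_1<z_2<z_3$. Write $z_2=\theta z_1+(1-\theta)z_3$.

Obtain $\Sigma_t$ by decreasing $d_{13}^2$ by $t$ and keeping the other two distances fixed. For small $t>0$, the triangle inequalities are strict, so $\Sigma_t\in\mathcal C^\circ$.

Every limit point $v$ of $v(\Sigma_t)$ as $t\downarrow0$ gives alternative 2 a positive share. Hence $v_2-\theta v_1-(1-\theta)v_3>0$. The variance of $U_2-\theta U_1-(1-\theta)U_3$ tends to zero, while $d_{13}$ stays bounded away from zero. It follows that $P(U_2\le U_1\mid U_1=U_3)\to0$.

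By (S1), $\lambda_{13}\{v(\Sigma_t),\Sigma_t\}\to0$. By (S5),
$$\frac d{dt}L(\Sigma_t)=\frac12\big[\lambda_{13}-\lambda_{13}\{v(\Sigma_t),\Sigma_t\}\big]>0$$
for small $t>0$. This contradicts maximality.

*Proof of (ii).* Suppose the claim fails. Then there are models $(v_k,\Sigma_k)$ with shares $s$ such that $\lambda^{(k)}_{1j}\in[1,2]$ and $\lambda^{(k)}_{jl}\to0$ for $j,l\ge2$.

Each $\Sigma_k$ maximizes its own objective, whose value at zero is zero. The bound in Lemma 2 therefore shows that the $\Sigma_k$ are bounded. Pass to a subsequence along which the rates and the parameters converge. The limit $\Sigma$ maximizes the limiting objective, so all its distances are positive by Lemma 2.

Represent the limiting utilities as affine functions of a standard normal vector in $\mathbb R^p$, where $p=\operatorname{rank}\Sigma$. The choice regions $C_i$ are convex polyhedra of positive measure.

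Suppose $C_j$ and $C_l$, with $j,l\ge2$, share a set of dimension $p-1$. No third utility can equal $U_j$ on the whole hyperplane $\{U_j=U_l\}$. Otherwise one of the three utilities would be a convex combination of the other two and would have zero share.

Thus $U_j=U_l$ strictly exceeds every other utility on a nonempty relatively open subset of this hyperplane. The conditional Gaussian laws in (S1) converge weakly. Hence $\liminf_k\lambda^{(k)}_{jl}>0$, a contradiction.

Every facet of $C_j$, $j\ge2$, must therefore lie in $\{U_j=U_1\}$. So $C_j$ is a half-space. Half-spaces with disjoint interiors have opposite normals, so at most two can be pairwise disjoint. This contradicts $J-1\ge3$. ∎

### D. Proofs of Theorems 3 and 4

Put $\ell=\log J$. The notation $\lesssim$ hides constants depending only on $K$, and $J$ is sufficiently large in terms of $K$.

We use the following bound. If $Z$ is standard normal and $A$ is an event of probability $p$, then
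$$E(|Z|1_A)\le p\sqrt{2\log(2/p)}. \tag{S7}$$
It follows from Jensen's inequality and $Ee^{t|Z|}\le2e^{t^2/2}$.

**Lemma 3.** *Suppose $(v,\Sigma)$ satisfies Assumption 1. Then*
$$\ell^{-1/2}\lesssim d_{ij}\lesssim\ell^{1/2},\qquad |v_i-v_j|\lesssim d_{ij}\ell^{1/2}.$$
*For every $v'\in\mathbb R^J$, with $\Sigma$ held fixed,*
$$\|\lambda(v')\|_1\lesssim\ell^2,\qquad \|\lambda(v')-\lambda(v)\|_1\lesssim\ell^8\|v'-v\|_\infty .$$

*Proof.* **Step 1: distances.** Let $D=\max d_{ij}$ and $P_{ij}=\lambda_{ij}/\sum_{l\ne i}\lambda_{il}$, with $P_{ii}=0$. By (S3), (S7) and Assumption 1,
$$\Big|z_i-\sum_jP_{ij}z_j\Big|\lesssim\ell^{1/2}.$$
Any two rows of $P$ have common mass at least $1/(2K^2)$. Consequently $D\le\{1-1/(2K^2)\}D+O(\ell^{1/2})$, and so $D\lesssim\ell^{1/2}$.

Put $a=\sqrt{2\log(2KJ)}$. For a standard normal $Z$, we have $P(Z>a)\le\min_is_i/2$. Both $U_i>U_j$ and $U_j>U_i$ have probability at least $1/(KJ)$, so $|v_i-v_j|\le ad_{ij}$.

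Raising $v_i$ by $t=2ad_{ij}$ therefore raises $s_i$ by at least $s_j/2$. Log-concavity of $s_i$ gives
$$K^2t\ \ge\ t\,\frac{\sum_{l\ne i}\lambda_{il}}{s_i}\ \ge\ \log\Big(1+\frac1{2K^2}\Big).$$
Hence $d_{ij}\gtrsim\ell^{-1/2}$.

Since $|z_i|\le D$, equation (S3) gives, for every $v'$,
$$\sum_{i<j}\lambda_{ij}(v')d_{ij}^2\le E\max_i\varepsilon_i\le D\sqrt{2\ell}\lesssim\ell. \tag{S8}$$
In particular, $\|\lambda(v')\|_1\lesssim\ell^2$.

**Step 2: choice regions are not thin.** Let $u$ be a unit vector and let $T$ be an interval of length $w$. Let $\chi$ increase linearly from 0 to 1 on $T$ and be constant on either side. Apply the Gaussian divergence theorem on $C_i$ to the field $\chi(u^\top g)u$. At the original $v$, this gives
$$\frac1wP(g\in C_i,\ u^\top g\in T)\le E\{|u^\top g|1(g\in C_i)\}+\sum_{j\ne i}\lambda_{ij}d_{ij}\lesssim s_i\ell^{1/2}. \tag{S9}$$

**Step 3: nearly collinear triples rarely tie.** Consider three alternatives $i,j,m$, labeled so that $ij$ is the longest side of their triangle. Write
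$$z_m=\theta z_i+(1-\theta)z_j+y,\qquad y\perp z_i-z_j,\qquad h=|y|>0.$$
Exchanging $i$ and $j$ if necessary, we have $1/2\le\theta\le1$. Define
$$R=U_m-\theta U_i-(1-\theta)U_j=\mu+y^\top g.$$

On $C_m$, we have $0\le U_m-U_i\le2R$. Also $P(R>\mu+ah)\le s_m/2$. At least half of the measure of $C_m$ therefore lies in a slab of width $2(\mu+ah)/d_{mi}$. By (S9) and Step 1,
$$\mu+ah\gtrsim d_{mi}\ell^{-1/2}\gtrsim\ell^{-1}.$$

Call the triple *flat* if $h\le\ell^{-2}$. There is a constant $c_0>0$, depending only on $K$, such that every flat triple has $\mu\ge4c_0/\ell$.

If $\|v'-v\|_\infty\le c_0/\ell$, the mean of $R$ under $v'$ is at least $2c_0/\ell$. The quantity $\tau_{ijm}(v')$ is at most the joint density at the origin of the independent variables $U_i-U_j$ and $R$. Hence every flat triple satisfies
$$\tau_{ijm}(v')\le\frac1{2\pi d_{ij}h}\exp\Big(-\frac{2c_0^2}{\ell^2h^2}\Big)\le J^{-3}. \tag{S10}$$

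**Step 4: the remaining triples.** Fix $v'$ and a pair $i,j$. Decompose
$$z_l-z_i=y_l^{ij}+\omega_l(z_i-z_j),\qquad y_l^{ij}\perp z_i-z_j.$$
Then $|\omega_l|\le D/d_{ij}\lesssim\ell$. Equation (S1) becomes
$$\lambda_{ij}(v')=\varphi_{d_{ij}}(v_j'-v_i')\,P(G_{ij}), \tag{S11}$$
where
$$G_{ij}=\{(y_l^{ij})^\top g\le b_l\text{ for all }l\ne i,j\},\qquad b_l=v_i'-v_l'-\omega_l(v_j'-v_i').$$
The derivative of the right side of (S11) with respect to $b_l$ is $\tau_{ijl}(v')$.

Let $y^{ij}$ be the component of $z_i$ orthogonal to $z_i-z_j$. The divergence theorem on $G_{ij}$ gives
$$\varphi_{d_{ij}}(v_j'-v_i')\,E\{(y^{ij})^\top g\,1_{G_{ij}}\}=-\sum_{l\ne i,j}\tau_{ijl}(v')\,z_i^\top y_l^{ij}. \tag{S12}$$

Let $\Delta_{ijl}=d_{ij}|y_l^{ij}|$, which is twice the area of the triangle. Project the origin onto the plane of the triangle, and let $\beta_l$ be the barycentric coordinate of this projection at vertex $l$. Then $-z_i^\top y_l^{ij}=\beta_l|y_l^{ij}|^2$.

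The three barycentric coordinates sum to one. Multiplying (S12) by $d_{ij}^2$ and summing over pairs therefore gives
$$\sum_{i<j<l}\Delta_{ijl}^2\tau_{ijl}(v')=\sum_{i<j}d_{ij}^2\varphi_{d_{ij}}(v_j'-v_i')\,E\{(y^{ij})^\top g\,1_{G_{ij}}\}.$$

By (S7), each expectation on the right is $\lesssim D\ell^{1/2}\{P(G_{ij})+J^{-4}\}$. By (S8) and (S11), the sum is $\lesssim\ell^2$.

A triple that is not flat has $\Delta_{ijl}^2\gtrsim\ell^{-5}$. Together with (S10), this proves
$$\sum_{i<j<l}\tau_{ijl}(v')\lesssim\ell^7\qquad\text{whenever }\|v'-v\|_\infty\le c_0/\ell.$$

**Step 5: the Lipschitz bound.** In this neighborhood, $|v_i'-v_j'|/d_{ij}^2\lesssim\ell$. Differentiating (S11) in a direction $u$ with $\|u\|_\infty\le1$ gives
$$|\partial_u\lambda_{ij}(v')|\lesssim\ell\,\lambda_{ij}(v')+\ell\sum_{l\ne i,j}\tau_{ijl}(v').$$
The sum over pairs is $\lesssim\ell^8$. Integrating along a segment proves the claim within the neighborhood.

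Outside the neighborhood, use
$$\|\lambda(v')-\lambda(v)\|_1\lesssim\ell^2\lesssim\ell^3\|v'-v\|_\infty.\qquad∎$$

*Proof of Theorem 3(i).* Add independent errors $\eta\xi_i$, with $0<\eta\le1$, to the utilities. The resulting shares and rates are
$$s_i^\eta=Ep_i,\qquad \lambda_{ij}^\eta=\eta^{-1}E(p_ip_j),\qquad p_i=\frac{\exp\{(v_i+\varepsilon_i)/\eta\}}{\sum_l\exp\{(v_l+\varepsilon_l)/\eta\}}.$$
They also equal $Es_i(v+\eta\xi)$ and $E\lambda_{ij}(v+\eta\xi)$. Since $E\|\xi\|_\infty\lesssim\ell$, Lemma 3 and (1) give
$$\|s^\eta-s\|_1+\|\lambda^\eta-\lambda\|_1\lesssim\ell^9\eta. \tag{S13}$$

For numbers $T_i,T_{ij}\in[-1,1]$, regard
$$F=\sum_iT_ip_i+\eta^{-1}\sum_{i<j}T_{ij}p_ip_j$$
as a function of $v+\varepsilon$. From $\partial_ap_i=\eta^{-1}p_i\{1(i=a)-p_a\}$, we obtain
$$\sum_a|\partial_aF|\le4\eta^{-2},\qquad \sum_{a,b}|\partial_a\partial_bF|\le16\eta^{-3}.$$

Interpolate linearly between two mean vectors and two covariance matrices, use the heat equation, and maximize over $T$. For any $v'$ and any positive semidefinite $\Sigma'$, the $\|\cdot\|_1$-distance between the two pairs $(s^\eta,\lambda^\eta)$ is at most
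$$4\eta^{-2}\|v-v'\|_\infty+8\eta^{-3}\max_{a,b}|\Sigma_{ab}-\Sigma'_{ab}|. \tag{S14}$$

For $0<\kappa<1/2$, apply the Johnson–Lindenstrauss lemma to the vectors $z_i\pm z_j$. It gives vectors $x_i\in\mathbb R^m$, with $m\lesssim\ell/\kappa^2$, such that
$$|x_i^\top x_j-\Sigma_{ij}|\le\kappa D^2\lesssim\kappa\ell\qquad\text{for all }i,j.$$
Take $\eta=c\delta\ell^{-9}$ and $\kappa=c\delta\eta^3/\ell$, where $c>0$ is sufficiently small in terms of $K$. Equations (S13) and (S14) bound the total error by $\delta$, and $m\lesssim\delta^{-8}\ell^{57}$.

*Proof of (ii).* Apply (i) with accuracy $\delta/2$. The values of $\eta$ and $m$ can be taken to be the same for all models. Moreover, $|v_i|\lesssim\ell$ and $|x_i|\lesssim\ell^{1/2}$.

Round the $J(m+1)$ coordinates of $v$ and the $x_i$ to a grid whose mesh is a sufficiently large fixed power of $\delta/\ell$. By (S14), this changes the rates by at most $\delta/2$. The logarithm of the number of grid points is
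$$\lesssim Jm\log(\ell/\delta)\lesssim J\delta^{-9}\ell^{58}.$$

*Proof of (iii).* Divide the alternatives into two equal nests. Take $v=0$, independent standard normal errors, and an additional independent $N(0,\sigma^2)$ effect for each nest. All shares equal $1/J$.

The ratio of the within-nest rate to the between-nest rate is continuous in $\sigma$, and it equals one at $\sigma=0$. As $\sigma\to\infty$, equation (S1) shows that the between-nest rate tends to zero and the within-nest rate has a positive limit. For some $\sigma$, the ratio therefore equals two. After rescaling, $J^2\lambda_{ij}$ equals 2 within nests and 1 between them.

Random selection gives $e^{cJ}$ subsets of size $J/2$, for an absolute $c>0$, whose pairwise Hamming distances lie in $[J/4,3J/4]$. Any two of the resulting arrays differ on at least $3J^2/16$ pairs. Their distance is therefore at least $3/16$, which exceeds $2\delta$. ∎

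*Proof of Theorem 4.* Let $N=J(J-1)/2$. The array $J^2\lambda^*$ is uniform on a cube of volume one in $\mathbb R^N$. A ball of radius $\delta$ thus contains $\lambda^*$ with probability at most
$$\frac{(2\delta J^2)^N}{N!}\le(12\delta)^N$$
for large $J$. With $\delta=J^{-1/10}$, Theorem 3(ii) gives
$$\log P(\lambda^*\in\mathcal P_J)\le CJ^{19/10}\ell^{58}+N\log12-\frac{N\ell}{10}\le-\frac{J^2\ell}{21}$$
for large $J$.

For any fixed array $\lambda'$, the variables $J^2|\lambda'_{ij}-\lambda^*_{ij}|$ are independent. Each has mean at least $1/4$ and lies in an interval of length at most one. Hoeffding's inequality gives
$$P\Big(\|\lambda'-\lambda^*\|_1\le\frac N{4J^2}-\delta\Big)\le e^{-4\delta^2J^2}.$$

Take $\delta=J^{-1/12}$. Then $\log\mathcal N(\delta)\lesssim J^{7/4}\ell^{58}=o(\delta^2J^2)$. A union bound over the centers of a cover shows that, with probability tending to one, every $\lambda\in\mathcal P_J$ satisfies
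$$\|\lambda-\lambda^*\|_1\ge\frac N{4J^2}-2\delta.$$
The right side tends to $1/8$.

The constant array $J^2\lambda_{ij}=3/2$ belongs to $\mathcal P_J$. Its error tends to $1/8$ by the law of large numbers. ∎

### E. Proof of Theorem 5

By the uniqueness in Theorem 1, a model that generates a symmetric target is itself invariant under permutations of the products. Label the outside good by 0.

After rescaling, the differences $X_i=\varepsilon_i-\varepsilon_0$ have unit variances and a common correlation $\rho\in(-1/(n-1),1)$. Also $v_i-v_0=-t_\rho$, where $t_\rho$ is the $s_0$-quantile of $M=\max_iX_i$.

Let $f^\rho$ denote the density of $M$ at $t_\rho$, and put $e^\rho=E\{M1(M>t_\rho)\}$. Equations (S1) and (S3) give
$$n\lambda_{01}=f^\rho,\qquad n\lambda_{01}+n(n-1)(1-\rho)\lambda_{12}=e^\rho.$$
The diversion ratio is therefore
$$r(\rho)=\frac{\lambda_{01}}{\lambda_{01}+(n-1)\lambda_{12}}=\frac{f^\rho}{f^\rho+(e^\rho-f^\rho)/(1-\rho)}.$$

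This function is continuous. It is injective, because equal ratios would give equal targets after rescaling, contrary to Theorem 1. It is thus strictly monotone.

As $\rho\uparrow1$, equation (S1) shows that $\lambda_{01}$ stays bounded and $\lambda_{12}\to\infty$. Hence $r(\rho)\to0$.

As $\rho\downarrow-1/(n-1)$, the maximum converges in law to $M_n$. Thus $t_\rho\to t$ and $e^\rho\to E\{M_n1(M_n>t)\}$. In addition,
$$f^\rho=n\varphi_1(t_\rho)P(X_l\le t_\rho\text{ for all }l\mid X_1=t_\rho)\to f_n(t),$$
because the conditional variances have positive limits when $n\ge3$. Hence $r(\rho)\to r_n^*$, and the range of $r$ is exactly $(0,r_n^*)$.

For the limit in $n$, define $b_n$ by $nP(Z_1>b_n)=1$. Since $b_n\bar Z\to0$ in probability and $b_n^2/n\to0$, the variable $b_n(M_n-b_n)$ converges to the standard Gumbel law. It follows that
$$\frac{n\varphi_1(t)}{b_n}\to\log(1/s_0),\qquad P\Big(M_{n-1}\le t\sqrt{\tfrac n{n-2}}\Big)\to s_0.$$

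The classical recursion of McKay (1935) and Nair (1948) is
$$f_n(t)=n\varphi_1(t)\,P\Big(M_{n-1}\le t\sqrt{\tfrac n{n-2}}\Big).$$
It gives $f_n(t)/b_n\to s_0\log(1/s_0)$. Finally, $M_n/b_n\to1$ in $L_1$, so $E\{M_n1(M_n>t)\}/b_n\to1-s_0$. Substitution into the formula for $r_n^*$ completes the proof. ∎
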